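\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sgs}{\sigma_{\mathtt s}}
\newcommand{\sgf}{\sigma_{\mathtt f}}
\newcommand{\pis}{\pi_{\mathtt s}}
\newcommand{\pif}{\pi_{\mathtt f}}
\newcommand{\vmin}{\upsilon_{\mathtt{min}}}
\newcommand{\vmax}{\upsilon_{\mathtt{max}}}

\title{Almost sure growth of the neutron branching process\\ without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

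\begin{document}
\maketitle

\begin{abstract}
The neutron transport equation governs the mean of a particle system, the neutron branching process. Harris, Horton and Kyprianou proved a strong law of large numbers for this process in the supercritical regime. They assume a bounded number of fission offspring, a smooth convex domain, and positive lower bounds on the speeds and on the collision kernel. We prove a strong law with none of these restrictions. The domain may be any bounded connected open set, and nothing is asked of the fission law beyond its mean. The population grows at a deterministic Seneta--Heyde rate, with a limit that is positive exactly on the event of survival. An $x\log x$ condition ensures that this rate is purely exponential, and we show that the condition is also necessary in the setting of Harris, Horton and Kyprianou. The proofs rest on a Seneta--Heyde theorem for non-local branching processes with a general type space. Its only hypothesis is convergence of the normalised mean semigroup in a weighted total variation norm. In particular, it removes the moment assumption from the recent strong law of Bansaye, Berah and Cloez.
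\end{abstract}

\section{Introduction}\label{intro}

This article concerns the almost sure growth of the population of neutrons whose mean is described by the neutron transport equation (NTE). A neutron has a configuration $x=(r,\upsilon)\in D\times V$. Here $D\subset\mathbb R^3$ is any non-empty, bounded, connected open set, and
\[
V=\{\upsilon\in\mathbb R^3\setminus\{0\}:\vmin\le|\upsilon|\le\vmax\},\qquad 0\le\vmin<\vmax<\infty .
\]
Arbitrarily slow neutrons are thus allowed. The backward NTE reads
\begin{equation}\label{NTE}
\frac{\partial}{\partial t}\psi_t(r,\upsilon)=\upsilon\cdot\nabla\psi_t(r,\upsilon)-\sigma(r,\upsilon)\psi_t(r,\upsilon)+\int_V k(r,\upsilon,\upsilon')\psi_t(r,\upsilon')\d\upsilon',
\end{equation}
with absorption on leaving $D$, where $\sigma=\sgs+\sgf$ and $k=\sgs\pis+\sgf\pif$. The cross-sections are non-negative Borel functions. The rates of scattering and fission are $\sgs(r,\upsilon)$ and $\sgf(r,\upsilon)$. The velocity after a scattering has probability density $\pis(r,\upsilon,\cdot)$, and the velocities released in a fission have mean density $\pif(r,\upsilon,\cdot)$. Our standing assumptions are the following.

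\begin{itemize}
\item[\bf(H1)] {\bf The functions $\sgs,\sgf,\pis,\pif$ are bounded.}
\item[\bf(H2)] {\bf The kernel $k$ is strictly positive on $D\times V\times V$.}
\end{itemize}
For one converse statement we also use a uniform version of (H2).
\begin{itemize}
\item[\bf(H2)$^*$] {\bf The infimum of $k$ over $D\times V\times V$ is strictly positive.}
\end{itemize}

\subsection{The mild form of the NTE}

Let $\kappa_{x}=\inf\{t>0:r+\upsilon t\notin D\}$ for $x=(r,\upsilon)$. For bounded Borel $g$, put
\[
\T_tg(x)=\e^{-\int_0^t\sigma(r+\upsilon s,\upsilon)\d s}g(r+\upsilon t,\upsilon)\1_{(t<\kappa_x)},\qquad
\K g(x)=\int_Vk(r,\upsilon,\upsilon')g(r,\upsilon')\d\upsilon' .
\]
By the solution of \eqref{NTE} with initial datum $g$ we mean the unique solution, bounded on bounded time intervals, of
\begin{equation}\label{mild}
\psi_t[g]=\T_tg+\int_0^t\T_s\K\psi_{t-s}[g]\d s,\qquad t\ge0 .
\end{equation}
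This is the mild equation of \cite{HKV,HHK}, with the term $-\sigma$ moved into the advection semigroup. Functions are defined everywhere, and $\norm{\cdot}_\infty$ is the supremum norm. We write $\langle g,\cdot\rangle$ for the integral of $g$ against a measure or a Lebesgue density, and $|A|$ for Lebesgue measure. The constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{Neutron branching process}

In the neutron branching process (NBP), neutrons move independently along straight lines and are killed when they leave $D$. A neutron with configuration $x=(r,\upsilon)$ scatters at rate $\sgs(x)$, taking a new velocity with density $\pis(x,\cdot)$. At rate $\sgf(x)$ it is replaced by $N\ge0$ neutrons at $r$, with velocities $\upsilon_1,\dots,\upsilon_N$. Both kinds of event are called collisions. The law $\mathcal P_x$ of $(N;\upsilon_1,\dots,\upsilon_N)$ is any probability kernel whose expectation $\mathcal E_x$ satisfies
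\[
\mathcal E_{x}\Big[\sum_{i=1}^Nf(\upsilon_i)\Big]=\int_Vf(\upsilon')\pif(r,\upsilon,\upsilon')\d\upsilon',\qquad f\ge0 .
\]
The velocities may be arbitrarily correlated. The mean of $N$ is bounded by (H1), but the laws of $N$ need not be uniformly integrable as $x$ varies.

Let $X_t=\sum_{i=1}^{N_t}\delta_{x_i(t)}$ record the configurations at time $t$, and let $\zeta=\inf\{t:N_t=0\}$. We write $\P_\mu$ for the law of $X$ started from a non-zero finite counting measure $\mu$, and $\P_x$ when $\mu=\delta_x$. By (H1), the expected number of collisions in a bounded time interval is finite. Conditioning on the first collision shows that $\psi_t[g](x)=\E_x[\langle g,X_t\rangle]$.

\subsection{Lead order asymptotics of the expectation semigroup}

By submultiplicativity, the limit
\[
\lambda_*=\lim_{t\to\infty}t^{-1}\log\norm{\psi_t[1]}_\infty
\]
exists. The process is called supercritical when $\lambda_*>0$.

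\begin{theorem}\label{PF}
Suppose that (H1) and (H2) hold and that $\lambda_*>0$. There are bounded Borel functions $\varphi$, positive everywhere, and $\tilde\varphi$, positive almost everywhere, such that $\langle\varphi,\tilde\varphi\rangle=1$ and
\[
\psi_t[\varphi]=\e^{\lambda_*t}\varphi,\qquad\langle\psi_t[g],\tilde\varphi\rangle=\e^{\lambda_*t}\langle g,\tilde\varphi\rangle
\]
for all $t\ge0$ and bounded Borel $g$. Moreover, for some $\varepsilon_0>0$,
\begin{equation}\label{gap}
\norm{\e^{-\lambda_*t}\psi_t[g]-\langle g,\tilde\varphi\rangle\varphi}_\infty\le C\e^{-\varepsilon_0t}\norm g_\infty,\qquad t\ge0 .
\end{equation}
\end{theorem}

For smooth convex $D$, with $\vmin>0$ and (H2)$^*$, this follows from the work of Horton, Kyprianou and Villemonais \cite{HKV}. Versions in $L_p$ are classical; see \cite{Vidav,MK}. We need the estimate at every starting point, and so we give a proof, along classical lines, in Section \ref{secPF}.

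It follows from Theorem \ref{PF} that
\[
W_t=\e^{-\lambda_*t}\langle\varphi,X_t\rangle,\qquad t\ge0,
\]
is a non-negative martingale with mean $\langle\varphi,\mu\rangle$. We denote its limit by $W_\infty$.

\subsection{Strong law of large numbers at supercriticality}

As in \cite{HHK}, we call $g$ \emph{directionally continuous} at $(r,\upsilon)$ if $g(r+\upsilon s,\upsilon)\to g(r,\upsilon)$ as $s\downarrow0$. By \eqref{mild}, $\varphi$ has this property everywhere. Our main result is the following.

\begin{theorem}\label{SLLN}
Suppose that (H1) and (H2) hold and that $\lambda_*>0$. There is a deterministic non-decreasing function $\ell:[0,\infty)\to(0,\infty)$, with $\ell(t+1)/\ell(t)\to1$, and a finite random variable $\Delta\ge0$, such that the following hold for every $\mu$.
\begin{enumerate}
\item[(i)] If $g$ is bounded, Borel and directionally continuous at almost every point, then
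\begin{equation}\label{main}
\lim_{t\to\infty}\ell(t)\e^{-\lambda_*t}\langle g,X_t\rangle=\langle g,\tilde\varphi\rangle\Delta,\qquad\P_\mu\text{-almost surely.}
\end{equation}
\item[(ii)] The events $\{\Delta>0\}$ and $\{\zeta=\infty\}$ agree $\P_\mu$-almost surely and have positive probability. In particular, for $g$ as in (i), almost surely on survival,
\[
\lim_{t\to\infty}\frac{\langle g,X_t\rangle}{N_t}=\frac{\langle g,\tilde\varphi\rangle}{\langle1,\tilde\varphi\rangle}.
\]
\item[(iii)] For each $\delta>0$ and each bounded Borel $g$, \eqref{main} holds along $t\in\delta\mathbb N$.
\end{enumerate}
\end{theorem}

Some regularity of $g$ is needed in (i); see Remark \ref{counter}. The next result says when the correction $\ell$ can be omitted. For a fission at position $r$, let $Y=\sum_{i=1}^N\varphi(r,\upsilon_i)$, and define
\begin{equation}\label{I}
I=\int_{D\times V}\tilde\varphi(x)\sgf(x)\,\mathcal E_x[Y\log^+Y]\d x .
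\end{equation}

\begin{theorem}\label{KS}
Suppose that the assumptions of Theorem \ref{SLLN} hold.
\begin{enumerate}
\item[(i)] If $\ell(\infty)=\infty$, then $\e^{-\lambda_*t}N_t\to0$ almost surely. If $\ell(\infty)<\infty$, then $\Delta=\ell(\infty)W_\infty$ and, for $g$ as in Theorem \ref{SLLN}(i),
\begin{equation}\label{expo}
\e^{-\lambda_*t}\langle g,X_t\rangle\to\langle g,\tilde\varphi\rangle W_\infty\qquad\P_\mu\text{-almost surely and in }L_1(\P_\mu).
\end{equation}
\item[(ii)] If $I<\infty$, then $\ell(\infty)<\infty$. If $\sup_x\mathcal E_x[N^2]<\infty$, then \eqref{expo} also holds in $L_2(\P_\mu)$.
\item[(iii)] If $D$ is convex and (H2)$^*$ holds, then $\ell(\infty)<\infty$ if and only if $I<\infty$.
\end{enumerate}
\end{theorem}

Harris, Horton and Kyprianou \cite[Theorem 1.3]{HHK}, improving on \cite{MWY}, proved \eqref{expo} almost surely and in $L_2$. They assume that $N$ is bounded, that $D$ is smooth and convex, that $\vmin>0$, that (H2)$^*$ holds, and that $\sgf\pif$ is bounded below over some ball. Their test functions are everywhere directionally continuous and bounded by a multiple of $\varphi$, which excludes $g=1$. Theorem \ref{KS} contains their result. Its part (iii) shows that, even in their geometry, the norming $\e^{-\lambda_*t}$ cannot serve for all fission laws. For example, if the fission velocities are independent and uniform, and $N$ is independent of them with $\mathcal E_x[N\log N]=\infty$ for all $x$, then $I=\infty$ by Jensen's inequality.

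There are two other strands of related work. The first concerns the exponential norming for general type spaces. The book \cite{HK} extends the strong law of \cite{HHK} to non-local branching Markov processes under moment assumptions. Asmussen and Hering \cite{AH} obtained a strong law and an $x\log x$ criterion under the two-sided estimate
\begin{equation}\label{AHcond}
\e^{-\lambda_*t}\psi_t[g](x)=(1+o(1))\varphi(x)\langle g,\tilde\varphi\rangle\quad\text{uniformly in $x$ and in $g\ge0$.}
\end{equation}
Bansaye, Berah and Cloez \cite{BBC} replaced \eqref{AHcond} by convergence in weighted total variation, at the price of a uniform $x\log x$ condition. For countably many types, Andr\'e and Duchamps \cite{AD} found a sharp $x\log x$ criterion under positive recurrence. None of these results identifies the growth rate when $W_\infty=0$.

The second strand begins with Seneta \cite{Sen} and Heyde \cite{Hey}, who found that rate for Galton--Watson processes. Finitely many types are treated in \cite{Hop,KLPP}, and branching random walks in \cite{BK97}. Closest to our work are Hering \cite{Her}, on branching diffusions, and Ren, Song and Zhang \cite{RSZ}, on superprocesses. Both work with semigroups that satisfy \eqref{AHcond}. That estimate is false for the NBP with $\vmin=0$: for every $t$, a slow enough neutron may still be on its first flight, and then the mean measure of $X_t$ has an atom.

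Our main tool, Theorem \ref{general}, gives a Seneta--Heyde norming under the semigroup hypothesis of \cite{BBC} alone. To our knowledge it is new, as is Theorem \ref{SLLN}. Like the classical proofs, ours uses a multiplicative martingale built from backward iterates of the generating functional. Without \eqref{AHcond}, two steps need a different treatment. We construct the backward iterates by contraction, with no compactness. We then show that the normalised mean measures of the process, stopped by means of this martingale, are all dominated by a single measure. This domination takes the place of a moment condition.

\section{Seneta--Heyde norming for general branching processes}\label{secgen}

This section does not use the geometry of the NBP. We work in discrete time, with the application $Z_n=X_n$ in mind.

\subsection{The general branching Markov setup}

Let $E$ be a standard Borel space of types. Each individual has finitely many children. Their number and types are drawn from a probability kernel evaluated at the parent's type, independently for different individuals. The draw may include further marks, such as the trajectory of the family over a unit of time. Let $Z_n=\sum_{|u|=n}\delta_{x_u}$ record the types in generation $n$, and let $\mathcal F_n$ be generated by the draws of the individuals in generations before $n$. We again use $\P_\mu$ and $\P_x$. We abbreviate $\langle f,Z_n\rangle$ to $Z_n(f)$, and similarly for other measures. The mean kernel is $Mf(x)=\E_x[Z_1(f)]$.

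Fix a measurable weight $w:E\to(0,\infty)$. Let $\mathcal B_w$ be the Banach space of measurable $f$ with $\norm f:=\sup|f|/w<\infty$. Our only assumption is the following.

\begin{itemize}
\item[\bf(M)] {\bf $M$ is bounded on $\mathcal B_w$. There are $\rho>1$, a strictly positive $\varphi\in\mathcal B_w$ and a measure $\nu$, with $\nu(w)<\infty$, $\nu(\varphi)=1$, $M\varphi=\rho\varphi$ and $\nu M=\rho\nu$, such that}
\[
a_n:=\sup_{\norm f\le1}\norm{\rho^{-n}M^nf-\nu(f)\varphi}\to0 .
\]
\end{itemize}
We rescale $w$ so that $\nu(w)=1$, and put $H=\norm\varphi\ge1$.

A \emph{characteristic} (cf.\ \cite{Ner}) is a non-negative measurable functional $\chi$ of the marked tree descending from one individual. We write $\chi_u$ for its value on the tree rooted at $u$, and set
\[
Z_n^\chi=\sum_{|u|=n}\chi_u,\qquad\bar\chi(x)=\E_x[\chi].
\]

\begin{theorem}\label{general}
Assume (M). There is a deterministic non-decreasing sequence $\ell_n>0$, with $\ell_{n+1}/\ell_n\to1$ and limit $\ell_\infty\le\infty$, and a finite random variable $\Delta\ge0$, such that the following hold for every $\mu$.
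\begin{enumerate}
\item[(i)] For each $f\in\mathcal B_w$ and each characteristic with $\bar\chi\in\mathcal B_w$, $\P_\mu$-almost surely,
\[
\ell_n\rho^{-n}Z_n(f)\to\nu(f)\Delta,\qquad\ell_n\rho^{-n}Z_n^\chi\to\nu(\bar\chi)\Delta .
\]
\item[(ii)] We have $\P_\mu(\Delta>0)>0$ and $\E_\mu[\Delta]=\ell_\infty\,\mu(\varphi)$. If $\ell_\infty<\infty$, the limits in (i) also hold in $L_1(\P_\mu)$.
\item[(iii)] If $\int_E\E_x[Z_1(\varphi)\log^+Z_1(\varphi)]\,\nu({\rm d}x)<\infty$, then $\ell_\infty<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Assumption 1.1 of \cite{BBC} implies (M), with $w$ equal to their $V^\star$, and their moment condition implies the one in (iii). Theorem \ref{general} therefore contains \cite[Theorem 1.2]{BBC}, and extends it to all test functions dominated by $V^\star$. The condition in (iii) is that of \cite{AH}. Its role in making the additive martingale non-degenerate is well known; see also \cite{KLPP,AD}.
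\end{remark}

\subsection{Backward iterates}

For measurable $\theta:E\to[0,1]$, let $G\theta(x)=\E_x[1-\prod_{|u|=1}(1-\theta(x_u))]$, where an empty product equals one. Then $0\le G\theta\le 1\wedge M\theta$. By the branching property, the iterate $G^m$ is given by the same formula with $|u|=m$. Define
\[
e_{m,\varepsilon}(x)=\E_x\big[Z_m(w)\,(1\wedge\varepsilon Z_m(w))\big]\le M^mw(x).
\]
By dominated convergence, $e_{m,\varepsilon}\to0$ pointwise and $\nu(e_{m,\varepsilon})\to0$ as $\varepsilon\downarrow0$. There need not be convergence in $\mathcal B_w$.

\begin{lem}\label{lin}
Let $\theta,\theta':E\to[0,1]$ satisfy $\norm\theta,\norm{\theta'}\le\varepsilon$, and put $d=\theta-\theta'$. Then
\[
|G^m\theta-G^m\theta'|\le M^m|d|,\qquad|G^m\theta-G^m\theta'-M^md|\le\norm d\,e_{m,\varepsilon}.
\]
\end{lem}

\begin{proof}
List the types in generation $m$ as $x_1,x_2,\dots$. Telescoping gives
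\[
\prod_i(1-\theta'(x_i))-\prod_i(1-\theta(x_i))=\sum_ic_id(x_i),\qquad c_i=\prod_{j<i}(1-\theta(x_j))\prod_{j>i}(1-\theta'(x_j)).
\]
Since $0\le1-c_i\le1\wedge\varepsilon Z_m(w)$, both bounds follow on taking expectations.
\end{proof}

Call a sequence of measurable functions $\theta_n:E\to[0,1]$, $n\ge0$, \emph{admissible} if $\theta_n=G\theta_{n+1}$ for all $n$, the numbers $\gamma_n=\nu(\theta_n)$ are positive and finite, and
\begin{equation}\label{adm}
\frac{\gamma_n}{\gamma_{n+1}}\to\rho,\qquad\sup_n\frac{\norm{\theta_n}}{\gamma_n}<\infty,\qquad\frac{\theta_n(x)}{\gamma_n}\to\varphi(x)\quad\text{for all }x\in E.
\end{equation}

\begin{prop}\label{back}
Under (M), there is an admissible sequence.
\end{prop}

The proof is an invariant cone argument, of the kind used to construct unstable manifolds. Since $e_{m,\varepsilon}$ is small only in $L_1(\nu)$, we combine a weak and a strong norm, in the spirit of \cite{KL}.

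\begin{proof}
\emph{Step 1: an invariant cone.} Put $b=1/(4H)\le1/4$ and
\[
\norm f_*=\nu(|f|)+b\norm f,\qquad\mathcal C=\{f\in\mathcal B_w:\norm f_*\le4|\nu(f)|\}.
\]
Choose $m$ with $a_m\le b/16$ and $R:=\rho^m\ge2$. Then choose $\varepsilon$ with $\nu(e_{m,\varepsilon})\le Rb/16$. For $\theta,\theta',d$ as in Lemma \ref{lin}, write $d'=G^m\theta-G^m\theta'$. That lemma and (M) give
\begin{gather*}
\norm{d'}\le R\big(H\nu(|d|)+\tfrac b{16}\norm d\big),\qquad
\nu(|d'|)\le R\big(|\nu(d)|+\tfrac b8\norm d\big),\\
|\nu(d')-R\nu(d)|\le\tfrac{Rb}{16}\norm d .
\end{gather*}
Hence $\norm{d'}_*\le R(|\nu(d)|+\norm d_*/4)$ and $|\nu(d')|\ge R(|\nu(d)|-\norm d_*/16)$. It follows that
\begin{align}
d\in\mathcal C\quad&\Longrightarrow\quad d'\in\mathcal C\ \text{ and }\ |\nu(d')|\ge\tfrac34R\,|\nu(d)|,\label{in}\\
d\notin\mathcal C\quad&\Longrightarrow\quad\norm{d'}_*\le\tfrac12R\,\norm d_*.\label{out}
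\end{align}

\emph{Step 2: finite orbits.} Choose $c_0$ so large that $f_0=w\wedge c_0$ has $\nu(f_0)\ge1/2$. Then $f_0\in\mathcal C$. Fix $\alpha>0$ with $\alpha\le b\varepsilon/4$ and $\alpha\le\nu(f_0)/c_0$. Note that every $f\in\mathcal C$ with $|\nu(f)|\le\alpha$ has $\norm f\le\varepsilon$.

For $n\ge1$, the function $c\mapsto\max_{0\le j\le n}\nu(G^{jm}(cf_0))$ is continuous on $[0,1/c_0]$ by Lemma \ref{lin}. It vanishes at $0$ and is at least $\alpha$ at $1/c_0$, so it equals $\alpha$ at some $c_n$. Apply \eqref{in} repeatedly with $\theta'=0$. The functions $G^{jm}(c_nf_0)$, $j\le n$, all lie in $\mathcal C$ and have norm at most $\varepsilon$, and their $\nu$-integrals grow by a factor of at least $3R/4>1$ at each step. The maximum is therefore attained at $j=n$. Setting $\theta^n_j=G^{(n-j)m}(c_nf_0)$, we obtain
\begin{equation}\label{orbit}
\nu(\theta^n_0)=\alpha,\qquad\theta^n_j\in\mathcal C,\qquad\norm{\theta^n_j}_*\le4\alpha(3R/4)^{-j},\qquad0\le j\le n.
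\end{equation}

\emph{Step 3: the orbits converge.} For $n'>n$, let $d_j=\theta^n_j-\theta^{n'}_j$, $0\le j\le n$. Then $\nu(d_0)=0$. If $d_j\in\mathcal C$, then \eqref{in} gives $|\nu(d_j)|\le|\nu(d_0)|=0$, so $d_j=0$ and hence $d_i=0$ for $i\le j$. If $d_j\notin\mathcal C$, then \eqref{out} applies. In both cases $\norm{d_{j-1}}_*\le(R/2)\norm{d_j}_*$ for $1\le j\le n$. By \eqref{orbit},
\[
\norm{d_j}_*\le(R/2)^n\cdot8\alpha(3R/4)^{-n}=8\alpha(2/3)^n .
\]
Thus $\theta_{jm}:=\lim_n\theta^n_j$ exists in $\mathcal B_w$. These limits lie in $\mathcal C$ and satisfy $\theta_{jm}=G^m\theta_{(j+1)m}$. Their integrals $\gamma_{jm}$ decrease from $\gamma_0=\alpha$ to zero. Complete the sequence by setting $\theta_{jm-i}=G^i\theta_{jm}$ for $j\ge1$ and $0<i<m$.

\emph{Step 4: proof of \eqref{adm}.} From $G\theta\le M\theta$ we get
\begin{equation}\label{mono}
\gamma_n\le\rho\gamma_{n+1},
\end{equation}
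so every $\gamma_n$ is positive. For $(j-1)m\le n\le jm$, we have $\norm{\theta_n}\le C\norm{\theta_{jm}}\le C\gamma_{jm}$ and $\gamma_{jm}\le\gamma_{(j-1)m}\le\rho^m\gamma_n$. Hence $\varepsilon_n:=\norm{\theta_n}\to0$ and $\varepsilon_n\le C\gamma_n$. Lemma \ref{lin} now gives, for each $i\ge1$,
\[
|\theta_n-M^i\theta_{n+i}|\le C\gamma_{n+i}\,e_{i,\varepsilon_{n+i}},
\]
with $C$ independent of $n$ and $i$. Integrating the case $i=1$ against $\nu$ shows that $\gamma_n/\gamma_{n+1}\to\rho$. For general $i$, (M) yields
\[
\Big|\frac{\theta_n}{\rho^i\gamma_{n+i}}-\varphi\Big|\le Ca_iw+C\rho^{-i}e_{i,\varepsilon_{n+i}}.
\]
Therefore $\limsup_n|\theta_n(x)/\gamma_n-\varphi(x)|\le Ca_iw(x)$, and it remains to let $i\to\infty$.
\end{proof}

\subsection{A dominating measure}

In this subsection and the next, $(\theta_n)$ is any admissible sequence and $\mu$ is fixed. For $A\in\mathbb N$, define
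\[
\Omega_{A,n}=\{Z_j(\theta_j)\le A\text{ for all }j\le n\}\in\mathcal F_n,\qquad\Omega_0=\{\sup_nZ_n(\theta_n)<\infty\}.
\]
The function $\theta_n$ need not dominate a fixed multiple of $\gamma_nw$, but it does so outside a small set. For $n_0\ge1$, let
\[
B=\{x:n_0\theta_n(x)<\gamma_nw(x)\text{ for some }n\ge n_0\}.
\]
Since $\varphi>0$, \eqref{adm} shows that $B$ decreases to the empty set as $n_0\to\infty$. Fix $m$ with $a_m\le1/16$. Then fix $n_0$ so large that $H\nu(w\1_B)\le1/16$ and $\rho^m\gamma_{n+m}\le2\gamma_n$ for $n\ge n_0$. For $n\ge n_0$ we have
\begin{equation}\label{split}
\gamma_nw\le n_0\theta_n+\gamma_nw\1_B,\qquad\gamma_{n+m}M^m[w\1_B]\le\tfrac14\gamma_nw .
\end{equation}

\begin{lem}\label{dom}
For each $A$, there is a measure $\eta$ on $E$, with $\eta(w)<\infty$, such that
\[
\eta_n(f):=\gamma_n\E_\mu[Z_n(f);\Omega_{A,n}]\le\eta(f)\qquad\text{for all }n\ge0\text{ and }f\ge0 .
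\]
\end{lem}

\begin{proof}
Each $\eta_n(w)$ is finite. Since $\Omega_{A,n+m}\subseteq\Omega_{A,n}$, the branching property gives
\begin{equation}\label{sub}
\eta_{n+m}\le(\gamma_{n+m}/\gamma_n)\,\eta_nM^m .
\end{equation}
Together with \eqref{split}, this shows that $\eta_{n+m}(w)\le n_0A+\eta_n(w)/4$ for $n\ge n_0$. Hence $C_1:=\sup_n\eta_n(w)<\infty$.

Let $Q(x,\cdot)$ be the total variation measure of $\rho^{-m}M^m(x,\cdot)-\varphi(x)\nu$. (After multiplication by $w$, this difference is a finite signed measure.) Since the $\sigma$-field of $E$ is countably generated, $Q$ is a kernel. By (M), $Qw\le a_mw\le w/16$. From \eqref{sub},
\[
\eta_{n+m}\le2HC_1\nu+2\eta_nQ,\qquad n\ge n_0 .
\]
Put $\eta'=2HC_1\nu+\sum_{n<n_0+m}\eta_n$ and $\eta=\sum_{j\ge0}\eta'(2Q)^j$. Then $\eta(w)<\infty$ and $\eta=\eta'+2\eta Q$. By induction, $\eta_n\le\eta$ for all $n$.
\end{proof}

\subsection{The strong law on $\Omega_0$}

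We now use a truncation in the manner of \cite{AH}, at the level $1/\gamma_n$.

\begin{lem}\label{trunc}
Let $\chi$ be a characteristic with $\bar\chi\in\mathcal B_w$, and let $\bar\chi_n(x)=\E_x[\chi\wedge\gamma_n^{-1}]$. Then
\[
\gamma_n\big(Z_n^\chi-Z_n(\bar\chi_n)\big)\to0\qquad\text{almost surely on }\Omega_0.
\]
\end{lem}

\begin{proof}
Let $q_n(x)=\E_x[(1\wedge\gamma_n\chi)^2]$. This bounds both $\P_x(\gamma_n\chi>1)$ and the variance of $1\wedge\gamma_n\chi$. Given $\mathcal F_n$, the variables $\chi_u$, $|u|=n$, are independent. A union bound, Chebyshev's inequality and Lemma \ref{dom} therefore give, for $\varepsilon>0$,
\begin{align}
\P_\mu\big(\gamma_n|Z_n^\chi-Z_n(\bar\chi_n)|>\varepsilon;\ \Omega_{A,n}\big)&\le(1+\varepsilon^{-2})\E_\mu[Z_n(q_n);\Omega_{A,n}]\notag\\
&\le(1+\varepsilon^{-2})\gamma_n^{-1}\eta(q_n).\label{BC}
\end{align}
By \eqref{adm}, $\gamma_{n+j}\le C\rho^{-j/2}\gamma_n$ for all $n,j\ge0$. Splitting the following sum at the first $n$ with $\gamma_ny\le1$, we get
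\[
\sum_{n\ge0}\gamma_n^{-1}(1\wedge\gamma_ny)^2\le Cy,\qquad y\ge0 .
\]
Thus $\sum_n\gamma_n^{-1}\eta(q_n)\le C\eta(\bar\chi)<\infty$. The Borel--Cantelli lemma, applied to \eqref{BC}, proves the claim on $\bigcap_n\Omega_{A,n}$. The union of these events over $A$ is $\Omega_0$.
\end{proof}

Since $\theta_n=G\theta_{n+1}$, the product
\[
\Pi_n=\prod_{|u|=n}(1-\theta_n(x_u))
\]
is a martingale with values in $[0,1]$. Write its limit as $\e^{-\Delta}$, with $\Delta\in[0,\infty]$. As $Z_n(\theta_n)\le-\log\Pi_n$, we have $\{\Delta<\infty\}\subseteq\Omega_0$ almost surely.

\begin{prop}\label{local}
Let $f\in\mathcal B_w$, and let $\chi$ be a characteristic with $\bar\chi\in\mathcal B_w$. Almost surely on $\Omega_0$, we have $\Delta<\infty$, $\gamma_nZ_n(f)\to\nu(f)\Delta$ and $\gamma_nZ_n^\chi\to\nu(\bar\chi)\Delta$.
\end{prop}

\begin{proof}
All statements below hold almost surely on $\Omega_0$. Let $0\le f\in\mathcal B_w$ and $i\ge1$. Lemma \ref{trunc}, applied to the characteristic $Z_i(f)$, gives
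\begin{equation}\label{upper}
\gamma_nZ_{n+i}(f)\le\gamma_nZ_n(M^if)+o(1).
\end{equation}
Take $i=m$ and $f=w\1_B$, and use \eqref{split}. This yields
\[
\gamma_{n+m}Z_{n+m}(w)\le n_0\sup_jZ_j(\theta_j)+\tfrac14\gamma_nZ_n(w)+o(1),
\]
so $S:=\sup_n\gamma_nZ_n(w)<\infty$. For general $f\ge0$, \eqref{upper} and (M) now show that $\limsup_n\gamma_nZ_n(f)\le S(H\nu(f)+a_i\norm f)$. Letting $i\to\infty$,
\begin{equation}\label{ui}
\limsup_{n\to\infty}\gamma_nZ_n(f)\le SH\nu(f).
\end{equation}
Consequently, for any deterministic sequence $(f_n)$,
\begin{equation}\label{dct}
\sup_n\norm{f_n}<\infty\ \text{ and }\ f_n\to0\text{ pointwise}\quad\Longrightarrow\quad\gamma_nZ_n(f_n)\to0 .
\end{equation}
To see this, apply \eqref{ui} to $\sup_{n\ge j}|f_n|$ and let $j\to\infty$.

We use \eqref{dct} three times. With $f_n=\theta_n^2/\gamma_n$, it gives $Z_n(\theta_n^2)\to0$. Since $0\le-\log(1-y)-y\le y^2$ on $[0,1/2]$, it follows that $Z_n(\theta_n)\to\Delta$, which is therefore finite. With $f_n=\theta_n/\gamma_n-\varphi$, we then get $\gamma_nZ_n(\varphi)\to\Delta$. With $f_n=\bar\chi-\bar\chi_n$, we can remove the truncation in Lemma \ref{trunc}:
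\begin{equation}\label{notrunc}
\gamma_n\big(Z_n^\chi-Z_n(\bar\chi)\big)\to0 .
\end{equation}
Now apply \eqref{notrunc} to the characteristic $Z_i(f)$, where $f\ge0$. By (M),
\[
\limsup_{n\to\infty}|\gamma_{n+i}Z_{n+i}(f)-\nu(f)\Delta|=\limsup_{n\to\infty}\gamma_n\big|Z_n\big(\rho^{-i}M^if-\nu(f)\varphi\big)\big|\le Sa_i\norm f .
\]
Letting $i\to\infty$ proves the claim for $f\ge0$, and hence for all $f\in\mathcal B_w$. The claim for $\chi$ follows from \eqref{notrunc}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Take the sequence constructed in Proposition \ref{back} and put $\ell_n=\rho^n\gamma_n$. By \eqref{mono} and \eqref{adm}, $\ell_n$ is non-decreasing and $\ell_{n+1}/\ell_n\to1$.

\smallskip
(i) By Proposition \ref{local}, it suffices to show that $\P_\mu(\Omega_0)=1$. For each $j$, the shifted sequence $(\theta_{n+j})_{n\ge0}$ is admissible. Let $\Delta_j$ be the variable associated with it. On $\{\Delta_j<\infty\}$, Proposition \ref{local} shows that $\gamma_{n+j}Z_n(w)$ is bounded in $n$, and then so is $Z_n(\theta_n)$ by \eqref{adm}. Hence
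\[
\P_\mu(\Omega_0)\ge\P_\mu(\Delta_j<\infty)\ge\E_\mu[\e^{-\Delta_j}]\ge1-\mu(\theta_j),
\]
which tends to one as $j\to\infty$.

\smallskip
(ii) Applying (i) also to the shifted sequence gives $\Delta_j=\lim_n\gamma_{n+j}Z_n(\varphi)=\rho^{-j}\Delta$. Therefore
\[
\rho^j\,\E_x[1-\exp(-\rho^{-j}\Delta)]=\rho^j\theta_j(x)=\ell_j\theta_j(x)/\gamma_j .
\]
By monotone convergence, $\E_x[\Delta]=\ell_\infty\varphi(x)>0$. The statement for $\mu$ follows by summing over the initial individuals. If $\ell_\infty<\infty$, then (M) shows that the means in (i) converge to the mean of the limit. Scheff\'e's lemma gives convergence in $L_1$.

\smallskip
(iii) We use the elementary bound
\begin{equation}\label{elem}
0\le\sum_iy_i-1+\prod_i(1-y_i)\le\Big(\sum_iy_i\Big)\Big(1\wedge\sum_iy_i\Big),\qquad y_i\in[0,1].
\end{equation}
Fix $a\in(0,1]$ and $n$, and write $Y_1=Z_1(\varphi)$. For $j\le n$, let $v_j=G^{n-j}(1-\exp(-a\rho^{-n}\varphi))$, so that $v_j\le a\rho^{-j}\varphi$. By \eqref{elem},
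\[
\rho^n\nu(v_n)-\nu(v_0)=\sum_{j=1}^n\rho^{j-1}\nu(Mv_j-Gv_j)\le a\int_E\E_x\Big[Y_1\sum_{j\ge1}(1\wedge a\rho^{-j}Y_1)\Big]\nu({\rm d}x).
\]
The inner sum is at most $C(1+\log^+Y_1)$ and vanishes as $a\downarrow0$. So, for small $a$, the right-hand side is at most $a/2$. Also $\rho^n\nu(v_n)\to a$ as $n\to\infty$. If $\ell_\infty$ were infinite, (i) would give $\rho^{-n}Z_n(\varphi)\to0$. Then $v_0(x)=\E_x[1-\exp(-a\rho^{-n}Z_n(\varphi))]\le a\varphi(x)$ would tend to zero, and so would $\nu(v_0)$. This is a contradiction. \hfill$\square$

\section{Proof of Theorem \ref{PF}}\label{secPF}

From now on $E=D\times V$. Iterating \eqref{mild} gives the expansion $\psi_t=\sum_{j\ge0}\psi^{(j)}_t$ in the number of collisions, where $\psi^{(0)}_t=\T_t$ and $\psi^{(j+1)}_t=\int_0^t\T_s\K\psi^{(j)}_{t-s}\d s$. Explicitly, for $j\ge1$,
\begin{equation}\label{Dyson}
\psi^{(j)}_t[g](r,\upsilon_0)=\int_{s_0+\dots+s_{j-1}\le t}\int_{V^j}\Theta\ g\Big(r+\sum_{i=0}^js_i\upsilon_i,\ \upsilon_j\Big)\d\upsilon_1\cdots{\rm d}\upsilon_j\d s_0\cdots{\rm d}s_{j-1}.
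\end{equation}
Here $s_i\ge0$, $s_j=t-s_0-\dots-s_{j-1}$, and $g$ is extended by zero outside $E$. The weight $\Theta$ is a function of the polygonal path with these flight times and velocities, and $0\le\Theta\le\norm k_\infty^j$. By (H1) and (H2), $\Theta>0$ whenever the path stays in $D$.

\begin{lem}\label{irr}
If $x\in E$ and $A\subseteq E$ is Borel with $|A|>0$, then $\psi_t[\1_A](x)>0$ for all large $t$.
\end{lem}

\begin{proof}
Choose $y\in E$, with velocity in the interior of $V$, such that every neighbourhood of $y$ meets $A$ in positive measure. As $D$ is open and connected, there is a polygonal path in $D$ from the configuration $x$ to the configuration $y$, with $j\ge2$, all $s_i>0$, and $\upsilon_1,\dots,\upsilon_j$ in the interior of $V$. By inserting trips back and forth along a short segment, we can give the path any sufficiently large duration $t$. Paths with nearby parameters also stay in $D$. The map from the parameters to the final configuration is a submersion, because its derivative in $(\upsilon_1,\upsilon_j)$ is invertible. Hence the nearby parameters that lead to $A$ form a set of positive measure, and \eqref{Dyson} is positive for $g=\1_A$.
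\end{proof}

\begin{lem}\label{SB}
There is $t_0>0$ such that $\mathsf P:=\e^{-\lambda_*t_0}\psi_{t_0}$ is a sum $\mathsf S+\mathsf B$ of non-negative kernels satisfying, for all $g\ge0$,
\[
\norm{\mathsf Sg}_\infty\le\tfrac12\norm g_\infty,\qquad\int_E\mathsf Sg\d x\le\tfrac12\int_Eg\d x,\qquad\norm{\mathsf Bg}_\infty\le C\int_Eg\d x .
\]
\end{lem}

\begin{proof}
By \eqref{Dyson}, the norm of $\psi^{(j)}_t$ is at most $(\norm k_\infty|V|t)^j/j!$, both on bounded functions and on $L_1(E)$. The same holds for $j=0$. Since $\lambda_*>0$, we may take $\mathsf S=\e^{-\lambda_*t_0}\sum_{j\le4}\psi^{(j)}_{t_0}$ with $t_0$ large.

For $j=5$, select the largest of $s_1,\dots,s_4$ in \eqref{Dyson}, and change variables from the corresponding velocity to the final position. Since $\int_{[0,t]^4}(\max_is_i)^{-3}\d s=4t$, we get
\[
\norm{\psi^{(5)}_t[g]}_\infty\le4t^2\norm k_\infty^5|V|^3\int_Eg\d x .
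\]
The terms with $j\ge6$ sum to $\int_0^t\psi_s\K\psi^{(5)}_{t-s}\d s$, so they satisfy a bound of the same form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PF}]
Let $\mathsf P$ act on the bounded complex Borel functions. By the definition of $\lambda_*$, its spectral radius is one.

We first show that $\mathsf B\mathsf S^i\mathsf B$ is compact for each $i\ge0$. A bounded sequence $(g_n)$ has a subsequence converging weak$^*$ in $L_\infty(E)$. Along it, $\mathsf Bg_n$ converges pointwise and boundedly. So does $\mathsf S^i\mathsf Bg_n$, which therefore converges in $L_1(E)$. Hence $\mathsf B\mathsf S^i\mathsf Bg_n$ converges uniformly. It follows that $\mathsf P^n$ is within distance $Cn2^{-n}$ of a compact operator.

We now use two standard facts. If a power of an operator is at distance less than one from a compact operator, then its spectrum outside some disc of radius less than one consists of finitely many poles of the resolvent \cite[Section VIII.8]{DS}. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite[Section V.4]{Sch}. Thus $1$ is a pole for $\mathsf P$, of some order $q\ge1$. The operator
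\[
\mathsf Q=\lim_{z\downarrow1}(z-1)^q(z-\mathsf P)^{-1}
\]
is positive and non-zero, and $\mathsf P\mathsf Q=\mathsf Q\mathsf P=\mathsf Q$. Put $\varphi=\mathsf Q1$, choose $x_0$ with $\varphi(x_0)>0$, and put $\nu(g)=\mathsf Qg(x_0)$. Then $\mathsf P\varphi=\varphi$ and $\nu\mathsf P=\nu$.

The last identity gives $\nu=\nu\mathsf B\sum_{i\ge0}\mathsf S^i$. By Lemma \ref{SB}, $\nu(g)\le C\int g\d x$ for $g\ge0$, so $\nu$ is a non-zero measure with a bounded density $\tilde\varphi$. By Lemma \ref{irr} and $\nu\mathsf P^n=\nu$, the density is positive almost everywhere. An eigenfunction $f$ of $\mathsf P$ with eigenvalue $z$, $|z|=1$, cannot vanish almost everywhere, since then $zf=\mathsf Sf$ and $f=0$. Lemma \ref{irr} therefore shows that $\varphi>0$ everywhere. In particular $\mathsf Q^21(x_0)=\nu(\varphi)>0$. As $q\ge2$ would force $\mathsf Q^2=0$, the pole is simple. We normalise so that $\nu(\varphi)=1$.

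Next suppose that $\mathsf Pf=zf$ with $|z|=1$ and $f\ne0$. We have $|f|\le\mathsf P^n|f|$, and both sides have the same $\nu$-integral. So there is a point $x$ with $|f(x)|=|\mathsf P^nf(x)|=\mathsf P^n|f|(x)$ for all $n$, and $f(x)\ne0$ by Lemma \ref{irr}. Equality in the triangle inequality means that
\[
f=|f|\,z^nf(x)/|f(x)|,\qquad\mathsf P^n(x,\cdot)\text{-almost everywhere}.
\]
Let $\xi$ be any point of the Lebesgue essential range of $f/|f|$ on $\{f\ne0\}$. Applying Lemma \ref{irr} to the sets where $f/|f|$ is close to $\xi$, we find that $z^nf(x)/|f(x)|\to\xi$. Hence $z=1$ and $\xi$ is unique. So $f=\xi|f|$ almost everywhere, and $\nu(f)\ne0$. The function $f-\nu(f)\varphi$ is also fixed by $\mathsf P$ and has zero $\nu$-integral, so it must vanish.

Thus $1$ is an algebraically simple eigenvalue and the only point of the spectrum on the unit circle. Hence $\mathsf P^n$ converges geometrically fast, in norm, to the projection $g\mapsto\nu(g)\varphi$.

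Finally, $\psi_s$ commutes with $\mathsf P$, so $\psi_s[\varphi]=c(s)\varphi$ and $\nu\psi_s=c(s)\nu$ for some multiplicative function $c\ge0$. We have $c(s)\le\e^{\lambda_*s}$, which is the spectral radius of $\psi_s$. Also $c(s)c(t_0-s)=\e^{\lambda_*t_0}$ for $s\le t_0$. So $c(s)=\e^{\lambda_*s}$, and \eqref{gap} follows on writing $t=nt_0+s$ with $0\le s<t_0$.
\end{proof}

\section{Proof of Theorem \ref{SLLN}}

We keep the notation $\nu({\rm d}x)=\tilde\varphi(x)\d x$. By Theorem \ref{PF}, the process $Z_n=X_n$ satisfies (M) with constant $w$ and $\rho=\e^{\lambda_*}$. Take $\ell_n$ and $\Delta$ from Theorem \ref{general}, and set
\[
\ell(t)=\ell_{\lfloor t\rfloor},\qquad\gamma(t)=\ell(t)\e^{-\lambda_*t}.
\]

\begin{proof}[Proof of (i)]
Let $\chi\ge0$ be a functional of an NBP started from one neutron, with bounded mean $\bar\chi$. Let $X_t^\chi$ be its sum over the processes started by the neutrons alive at time $t$. For $s\in[0,1)$, the variable $X_s^\chi$ is itself a characteristic, with mean $\psi_s[\bar\chi]$. Since $\nu(\psi_s[\bar\chi])=\e^{\lambda_*s}\nu(\bar\chi)$, Theorem \ref{general} gives $\gamma(n+s)X^\chi_{n+s}\to\nu(\bar\chi)\Delta$. Hence, if $1/\delta$ is a positive integer,
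\begin{equation}\label{lattice}
\gamma(n\delta)X^\chi_{n\delta}\to\nu(\bar\chi)\Delta\qquad\text{almost surely.}
\end{equation}
In particular $\gamma(n\delta)\langle g,X_{n\delta}\rangle\to\nu(g)\Delta$.

To pass to continuous time, put
\[
\omega_\delta(x)=\sup_{0\le s\le\delta}|g(r+\upsilon s,\upsilon)\1_{(s<\kappa_x)}-g(x)|\le2\norm g_\infty .
\]
The sets $\{\omega_\delta>c\}$ are projections of Borel sets, so $\omega_\delta$ is Lebesgue measurable. By raising it to $2\norm g_\infty$ on a null set, we may assume that it is Borel. The hypothesis on $g$ gives $\nu(\omega_\delta)\to0$ as $\delta\downarrow0$.

Let $L_\delta$ be the number of collisions during $[0,\delta]$ plus the total number of neutrons leaving them. Then $\E_x[L_\delta]=\int_0^\delta\psi_s[\sigma+\K1](x)\d s\le C\delta$. Considering whether or not the initial neutron has collided, we see that, under $\P_x$,
\[
\sup_{0\le s\le\delta}|\langle g,X_s\rangle-g(x)|\le\chi:=\omega_\delta(x)+\norm g_\infty L_\delta .
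\]
For $n\delta\le t<(n+1)\delta$ we therefore have $|\langle g,X_t\rangle-\langle g,X_{n\delta}\rangle|\le X^\chi_{n\delta}$, while $\gamma(t)/\gamma(n\delta)\in[\e^{-\lambda_*\delta},1]$. By \eqref{lattice},
\[
\limsup_{t\to\infty}|\gamma(t)\langle g,X_t\rangle-\nu(g)\Delta|\le\big(\nu(\omega_\delta)+C\norm g_\infty\delta\big)\Delta .
\]
Now let $\delta\downarrow0$ along the reciprocals of the integers.
\end{proof}

\begin{proof}[Proof of (ii)]
By Theorem \ref{general}, $p(x):=\P_x(\Delta>0)>0$ for all $x$. Clearly $\Delta=0$ on $\{\zeta<\infty\}$. For the converse, we group the free flights of neutrons into generations, according to the number of collisions in their ancestry. Let $\mathcal Y_n$ be the counting measure of the starting configurations of the flights in generation $n$. This is a branching process with mean kernel $\mathsf L=\int_0^\infty\T_s\K\d s$. Each flight has finite duration, so $\zeta<\infty$ as soon as some $\mathcal Y_n$ is zero.

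Since $k\le C\sigma$, we have $\norm{\mathsf Lf}_\infty\le C\sup_r\int_Vf(r,\upsilon)\d\upsilon$ for $f\ge0$. In polar coordinates, for $F\ge0$ on $\mathbb R^3$ and $0\le v_1<v_2$,
\begin{equation}\label{polar}
\int_{v_1\le|\upsilon|\le v_2}\int_0^\infty F(r+\upsilon s)\d s\d\upsilon=\frac{v_2^2-v_1^2}2\int_{\mathbb R^3}\frac{F(r')}{|r'-r|^2}\d r' .
\end{equation}
Combining these two facts gives
\[
\norm{\mathsf L^2\1_B}_\infty\le C\sup_r\int_B|r'-r|^{-2}\d r'\d\upsilon',
\]
which tends to zero as $|B|\to0$. We may thus fix $\varepsilon>0$ with $\mathsf L^2\1_{(p<\varepsilon)}\le1/2$.

Let $\mathcal G_n$ be the history up to and including the starting times $b_u$ and configurations $x_u$ of the flights $u$ in generation $n$. Since $\gamma(t)/\gamma(t-b)\to\e^{-\lambda_*b}$ for each $b\ge0$, part (i) gives $\Delta=\sum_u\e^{-\lambda_*b_u}\Delta_u$, where $\Delta_u$ is the limit for the process started by $u$. By the branching property and L\'evy's zero--one law,
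\[
\Lambda_n:=\prod_u(1-p(x_u))=\P_\mu(\Delta=0\mid\mathcal G_n)\to\1_{(\Delta=0)}\qquad\text{almost surely.}
\]
Fix $A>0$ and let $F_n=\{\Lambda_j\ge\e^{-A}\text{ for all }j\le n\}$. Since $\mathcal Y_n(p)\le-\log\Lambda_n$, the variables $\mathcal Y_n(p)\1_{F_n}$ are bounded by $A$. They tend to zero almost surely, whichever limit $\Lambda_n$ has. Put $y_n=\E_\mu[\mathcal Y_n(1);F_n]<\infty$. Using $1\le p/\varepsilon+\1_{(p<\varepsilon)}$, we obtain
\[
y_{n+2}\le\varepsilon^{-1}\E_\mu[\mathcal Y_{n+2}(p);F_{n+2}]+\tfrac12y_n=o(1)+\tfrac12y_n .
\]
So $y_n\to0$. As $\mathcal Y_n(1)$ is an integer, some generation is almost surely empty on $\bigcap_nF_n$. Finally, a non-negative martingale stays at zero once it gets there, so $\inf_n\Lambda_n>0$ almost surely on $\{\Delta=0\}$. Letting $A\to\infty$ shows that $\zeta<\infty$ almost surely on $\{\Delta=0\}$.
\end{proof}

\begin{proof}[Proof of (iii)]
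Apply Theorem \ref{general} to $(X_{n\delta})$. It provides constants $\gamma'_n$ and a finite variable $\Delta'$ such that $\gamma'_n\langle g,X_{n\delta}\rangle\to\nu(g)\Delta'$ almost surely, for each bounded Borel $g$. The event $\{\Delta'>0\}$ has positive probability. On it the process survives, so $\Delta>0$ by (ii). Comparing with (i) for $g=1$, we see that the deterministic ratio $\gamma(n\delta)/\gamma'_n$ has a limit $c\in(0,\infty)$, and that $\Delta=c\Delta'$ almost surely. The claim follows.
\end{proof}

\begin{remark}\label{counter}
In continuous time, \eqref{main} can fail for the indicator of an open set. Let $O\subset\mathbb R$ be open and dense, and let $g(r,\upsilon)$ be the indicator that the first coordinate of $r$ lies in $O$. Take $|O|$ so small that $\nu(g)<\nu(1)$. Almost surely, after a finite time, the first coordinate of every neutron's velocity is non-zero. Each later time interval contains a subinterval with no collisions or exits. There, each of the finitely many neutrons has $g=1$ on an open dense set of times, and these sets have a common point. So $\langle g,X_t\rangle=N_t$ at arbitrarily large times, which rules out \eqref{main} on survival.
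\end{remark}

\section{Proof of Theorem \ref{KS}}

\begin{proof}[Proof of (i)]
The almost sure statements follow from \eqref{main}, applied to $1$, $\varphi$ and $g$. If $\ell(\infty)<\infty$, then $\E_\mu[W_\infty]=\langle\varphi,\mu\rangle$ by Theorem \ref{general}(ii). Convergence in $L_1$ then follows from \eqref{gap} and Scheff\'e's lemma, applied to the positive and negative parts of $g$.
\end{proof}

\begin{proof}[Proof of (ii)]
We repeat the proof of Theorem \ref{general}(iii) in continuous time. For $\theta:E\to[0,1]$, let $v_t(x)=\E_x[1-\prod_i(1-\theta(x_i(t)))]$. Define
\[
\mathsf Rv(x)=\sgf(x)\,\mathcal E_x\Big[\sum_{i=1}^Nv(r,\upsilon_i)-1+\prod_{i=1}^N(1-v(r,\upsilon_i))\Big].
\]
Conditioning on the first collision gives $v_t=\T_t\theta+\int_0^t\T_s[\K v_{t-s}-\mathsf Rv_{t-s}]\d s$. This is \eqref{mild} with a bounded source term, so
\[
v_t=\psi_t[\theta]-\int_0^t\psi_s[\mathsf Rv_{t-s}]\d s .
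\]
Take $\theta=1-\exp(-a\e^{-\lambda_*t}\varphi)$ with $a\in(0,1]$. Then $v_t(x)=\E_x[1-\e^{-aW_t}]$ and $v_{t-s}\le a\e^{-\lambda_*s}\varphi$. By \eqref{elem},
\[
\liminf_{t\to\infty}\nu(v_t)\ge a-a\int_E\sgf(x)\,\mathcal E_x\Big[Y\int_0^\infty(1\wedge a\e^{-\lambda_*s}Y)\d s\Big]\nu({\rm d}x).
\]
The inner integral equals $\lambda_*^{-1}((1\wedge aY)+\log^+(aY))$. If $I<\infty$, dominated convergence shows that the right-hand side is positive for small $a$. So $\P_x(W_\infty>0)>0$ for some $x$, and (i) gives $\ell(\infty)<\infty$.

Now suppose that $\sup_x\mathcal E_x[N^2]<\infty$, which implies $I<\infty$. The standard second moment formula \cite[Proposition 9.1]{HK} states that, for bounded $f$,
\[
\E_x[\langle f,X_t\rangle^2]=\psi_t[f^2](x)+\int_0^t\psi_s\big[\mathsf V[\psi_{t-s}[f]]\big](x)\d s,
\]
where $\mathsf V[h](x)=\sgf(x)\mathcal E_x[\sum_{i\ne j}h(r,\upsilon_i)h(r,\upsilon_j)]$. Here $\norm{\mathsf V[h]}_\infty\le C\norm h_\infty^2$. Taking $f=\varphi$ shows that $W$ is bounded, and hence convergent, in $L_2$. Taking $f=g-\nu(g)\varphi$ and using \eqref{gap}, we get
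\[
\e^{-2\lambda_*t}\E_x[\langle f,X_t\rangle^2]\le C\e^{-\lambda_*t}+C\int_0^t\e^{-\lambda_*s}\e^{-2\varepsilon_0(t-s)}\d s\to0 .
\]
This proves convergence in $L_2(\P_x)$, and so in $L_2(\P_\mu)$.
\end{proof}

For the converse we need an estimate relative to $\varphi$. This is the only place where convexity and (H2)$^*$ are used.

\begin{lem}\label{green}
Suppose in addition that $D$ is convex and (H2)$^*$ holds. For every bounded, jointly measurable family $(f_z,z\ge0)$ with $\nu(f_z)=0$ for all $z$,
\[
\int_0^\infty\e^{-\lambda_*z}|\psi_z[f_z](x)|\d z\le C\varphi(x)\sup_z\norm{f_z}_\infty,\qquad x\in E.
\]
\end{lem}

\begin{proof}
Assume that $\norm{f_z}_\infty\le1$. By \eqref{mild} and \eqref{gap},
\[
\e^{-\lambda_*z}|\psi_z[f_z](x)|\le\e^{-\lambda_*z}\1_{(z<\kappa_x)}+C\int_0^{z\wedge\kappa_x}\e^{-\lambda_*s}\e^{-\varepsilon_0(z-s)}\d s .
\]
The integral of this over $z$ is at most $C(1\wedge\kappa_x)$. It remains to show that $\varphi(x)\ge c(1\wedge\kappa_x)$.

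Letting $t\to\infty$ in \eqref{mild} gives $\varphi=\int_0^\infty\e^{-\lambda_*s}\T_s\K\varphi\d s$. Put $\Phi(r)=\int_V\varphi(r,\upsilon)\d\upsilon$. By (H2)$^*$,
\begin{equation}\label{low}
\varphi(x)\ge c\int_0^{\kappa_x}\e^{-(\lambda_*+\norm\sigma_\infty)s}\Phi(r+\upsilon s)\d s .
\end{equation}
Integrate over the velocities with $|\upsilon|\ge(\vmin+\vmax)/2$, for which $\kappa_x$ is bounded. By convexity, a ray from $r$ does not return to $D$ after leaving it. So \eqref{polar} gives
\[
\Phi(r)\ge c\int_D\frac{\Phi(r')}{|r'-r|^2}\d r'\ge\frac{c}{({\rm diam}\,D)^2}\int_D\Phi(r')\d r'>0 .
\]
Substituting this uniform lower bound into \eqref{low} completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose, for a contradiction, that $\ell(\infty)<\infty$ and $I=\infty$. We work under the finite measure $\mathbf P=\int_E\P_x\,\nu({\rm d}x)$, whose integral we denote by $\mathbf E$. By (i), $W_t\to W_\infty$ in $L_1(\mathbf P)$.

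Fix $a\ge1$. Call a fission at time $s$ \emph{large} if $Y\ge a\e^{\lambda_*s}$, and let $F_a$ be the event that a large fission ever occurs. At such a fission $W_s\ge a$. Since the paths of $W$ are almost surely bounded,
\begin{equation}\label{small}
\lim_{a\to\infty}\mathbf E[W_\infty;F_a]=0 .
\end{equation}
Let $J_i(t)$ be the number of large fissions in the ancestry of the $i$-th neutron alive at time $t$, and put
\[
m_j(t)=\mathbf E\Big[\e^{-\lambda_*t}\sum_{i=1}^{N_t}\varphi(x_i(t))J_i(t)^j\Big],\qquad j=1,2 .
\]
All the $J_i(t)$ vanish outside $F_a$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{CS}
m_1(t)^2\le m_2(t)\,\mathbf E[W_t;F_a].
\end{equation}

Let $h_s(x)=\sgf(x)\mathcal E_x[Y;Y\ge a\e^{\lambda_*s}]$, which is bounded uniformly in $s$ and $x$. Given the past, the descendants of a fission at time $s\le t$ contribute $\e^{-\lambda_*s}Y$ to the mean of $W_t$. Summing over large fissions with the compensation formula, we obtain
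\[
m_1(t)=\int_0^t\e^{-\lambda_*s}\nu(\psi_s[h_s])\d s=\int_0^t\nu(h_s)\d s .
\]
As $t\to\infty$, this increases to $\lambda_*^{-1}\int_E\sgf(x)\mathcal E_x[Y\log^+(Y/a)]\nu({\rm d}x)$, which is infinite because $I=\infty$.

Next, $J_i(t)^2$ equals $J_i(t)$ plus twice the number of pairs of large fissions on the ancestral line. Consider a neutron released with configuration $y$ in a large fission at time $s$. The pairs formed by this fission and a later one in the process started by that neutron contribute, in conditional mean, $\e^{-\lambda_*s}$ times
\[
\int_0^{t-s}\e^{-\lambda_*z}\psi_z[h_{s+z}](y)\d z\le(m_1(t)+C)\varphi(y).
\]
The inequality is Lemma \ref{green} with $f_z=h_{s+z}-\nu(h_{s+z})\varphi$. Summing over the neutrons released turns $\varphi(y)$ into $Y$. Summing then over the earlier fission gives
\[
m_2(t)\le m_1(t)+2m_1(t)(m_1(t)+C).
\]
Letting $t\to\infty$ in \eqref{CS}, we find that $\mathbf E[W_\infty;F_a]\ge1/2$ for every $a\ge1$. This contradicts \eqref{small}.
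\end{proof}

\section{Concluding remarks}

In Theorems \ref{PF} and \ref{SLLN}, and in parts (i) and (ii) of Theorem \ref{KS}, assumption (H2) and the connectedness of $D$ are used only through Lemma \ref{irr}. These results therefore also hold for media with voids, or with restricted changes of velocity, whenever the conclusion of that lemma is true.

Theorem \ref{general} applies along lattice times to every supercritical branching Markov process, local or not, whose mean semigroup satisfies (M). It makes no claim that $\{\Delta=0\}$ is the event of extinction. With infinitely many types, a population may survive while contributing nothing to the limit; see the examples in \cite{AD}. For the NBP we excluded this by using the smoothing effect of two successive collisions.

Finally, we have not decided whether $I<\infty$ is necessary for purely exponential growth under (H1) and (H2) alone. The proof above shows that it is necessary whenever the conclusion of Lemma \ref{green} holds.

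\begin{center}
{\bf Glossary of notation}\\[4pt]
\begin{tabular}{lll}
\hline
Notation & Description & Introduced\\
\hline
$\T_t$, $\K$, $\psi_t$ & Free flight, collision and expectation operators & \eqref{mild}\\
$\lambda_*$, $\varphi$, $\tilde\varphi$ & Leading eigenvalue and eigenfunctions & Theorem \ref{PF}\\
$\ell$, $\Delta$ & Seneta--Heyde correction and limit & Theorem \ref{SLLN}\\
$Y$, $I$ & Weight of a fission and its $x\log x$ moment & \eqref{I}\\
\hline
$M$, $\rho$, $\nu$, $w$ & Mean kernel, eigenvalue, eigenmeasure, weight & (M)\\
$Z_n^\chi$, $\bar\chi$ & Sum and mean of a characteristic & Section \ref{secgen}\\
$\theta_n$, $\gamma_n$ & Backward iterates and their $\nu$-integrals & \eqref{adm}\\
\hline
\end{tabular}
\end{center}

\end{document}
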